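# A SHORT PROOF OF THE FERRARI–MARTIN THEOREM ON MULTI-TYPE TOTALLY ASYMMETRIC EXCLUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

Ferrari and Martin obtained the stationary distributions of the $n$-type totally asymmetric simple exclusion process, on $\mathbb Z$ and on the cycle $\mathbb Z_N$, by passing $n$ independent lines of particles through priority queues in tandem. We give a short proof of their theorem. Sorting the output at sites $i-1$ and $i$ changes the mean of any bounded function $f$ by $\mathbb E[(C(i-1)-C(i))f]$, where $C(j)$ is the number of lines occupied at site $j$. This identity comes from exchanging two service variables in one queue, and its sum over $i$ telescopes. The argument treats $\mathbb Z$ and $\mathbb Z_N$ together. It uses no dynamics on the lines, no time reversal, no matrix algebra and no approximation of $\mathbb Z$ by cycles.

**1. Introduction.** Let $\Lambda$ be either $\mathbb Z$ or the cycle $\mathbb Z_N$, $N\ge 2$. In the *totally asymmetric simple exclusion process with $n$ classes*, or *$n$-TASEP*, each site of $\Lambda$ holds either a particle, whose class is one of $1,\dots,n$, or a hole, written $\infty$. The state space is $\mathcal U_n=\{1,\dots,n,\infty\}^\Lambda$. The sites carry independent Poisson bells of rate 1. A ring at $i$ replaces $u$ by the configuration $\sigma_i u$ in which the entries at $i-1$ and $i$ have been put in increasing order. The generator is therefore

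$$Lf(u)=\sum_{i\in\Lambda}\big[f(\sigma_i u)-f(u)\big].$$

The law of a random configuration $u$ is stationary if and only if $\mathbb E\,Lf(u)=0$ for every $f$ that depends on finitely many sites ([13], Chapter I).

For $n=2$, Derrida, Janowsky, Lebowitz and Speer [6] found the stationary distributions as matrix products, and Angel [2] built them from two independent lines of particles. Ferrari and Martin [10] read Angel's construction as a queue and extended it to every $n$. Their proof introduces a Markov process on $n$ coupled lines. They find its equilibrium on $\mathbb Z_N$ by constructing the time reversal, carry this to $\mathbb Z$ by a limit of coupled processes, and show that the process projects onto the $n$-TASEP. In [9] they use reversibility directly in infinite volume.

A second family of proofs follows the matrix method of Derrida, Evans, Hakim and Pasquier [5]. Here the weights on $\mathbb Z_N$ are written as traces of operators on queue lengths, and one verifies quadratic "hat relations" which make the balance equations telescope. This was done by Evans, Ferrari and Mallick [7] for $n=3$, and in general by Prolhac, Evans and Mallick [15] and by Arita, Ayyer, Mallick and Prolhac [3]. Kuniba, Maruyama and Okado [11] derive the hat relations from the tetrahedron equation, and Aggarwal, Nicoletti and Petrov [1] derive them from the Yang–Baxter equation. In these approaches $\mathbb Z$ needs a further argument, such as the coupling of Martin [14] or the quarter-plane construction of [1].

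We compute instead the effect of one bell. If $v$ is the output of the queues and $C(j)$ is the number of lines with a particle at site $j$, then

$$(1.1)\qquad \mathbb E\big[f(\sigma_i v)-f(v)\big]=\mathbb E\big[(C(i-1)-C(i))\,f(v)\big].$$

Stationarity follows by summing over $i$. The only probabilistic facts behind (1.1) are that the lines are independent and that each is exchangeable.

The closest earlier arguments are those of [10] and [3], and we take one idea from each. The deterministic Lemma 3.2 below is a rearrangement of Lemma 4.3 of [10]; we prove it in full. On $\mathbb Z_N$, (1.1) is a probabilistic form of the hat relation, and our single-queue step (3.2) corresponds to the relation in [3], where the hat multiplies by the service indicator (see also [4], Section 2.5). The simplification lies in deriving (3.2) from one exchange of variables. This replaces the multiline process and its reversal in the first approach, and the operators and their algebra in the second. It also gives (1.1) for all bounded measurable $f$, which lets the induction on $n$ run directly on $\mathbb Z$, although the queues are not local there.

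Section 2 defines the queues and states the theorems. Sections 3 and 4 contain the whole proof of stationarity. Section 5 adds the routine facts about densities and uniqueness.

**2. Main result.**

2.1. *The priority queue.* We recall the construction of [10], writing lines of particles as sequences of zeros and ones. Fix $m\ge0$. An *input* is a pair $(a,s)$ of arrivals $a\in\mathcal U_m$ and services $s\in\{0,1\}^\Lambda$, with sites read as times. The *content* of the queue is a finite multiset of classes from $\{1,\dots,m\}$. The *step* at time $j$ updates the content and produces an output $d(j)$:

- First, if $a(j)<\infty$, a customer of class $a(j)$ joins.
- Then, if $s(j)=1$, a customer of the lowest class present leaves and $d(j)$ is its class. If nobody is present, the service is unused and $d(j)=m+1$.
- If $s(j)=0$, nobody leaves and $d(j)=\infty$.

A *run* is a family of contents $(Q_j,j\in\Lambda)$ such that each step $j$ takes $Q_{j-1}$ to $Q_j$. For $k\le m$, let $Q_j^k$ count the customers in $Q_j$ of class at most $k$. In these terms the step reads

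$$(2.1)\qquad Q_j^k=\big[Q_{j-1}^k+I(a(j)\le k)-s(j)\big]_+,$$

$$(2.2)\qquad I(d(j)\le k)=I(a(j)\le k)+Q_{j-1}^k-Q_j^k .$$

On $\mathbb Z$ one uses the run given by the following solution of (2.1):

$$(2.3)\qquad Q_j^k=\sup_{i\le j}\Big[\sum_{r=i}^j\big(I(a(r)\le k)-s(r)\big)\Big]_+ .$$

We consider only inputs for which these numbers are finite. Changing finitely many entries does not affect that condition.

On $\mathbb Z_N$ we consider inputs with at least as many services as arrivals, and the output is defined by the *collapse* procedure. The customers are taken in increasing order of class. Each walks to the right from its arrival site and stops at the first service not already taken, possibly at the arrival site itself. This is a run, with $Q_j$ the customers who walk from $j$ to $j+1$, because a service is taken by its first visitor, who has the lowest class among its visitors.

All runs on $\mathbb Z_N$ have the same output. Indeed, by (2.1) the difference between the values of $Q_j^k$ in two runs can only move towards zero as $j$ advances. On a cycle it is therefore constant, and it cancels in (2.2).

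In both settings write $F_m(a,s)\in\mathcal U_{m+1}$ for the output. It has the following *splicing property*. Suppose that a second input agrees with $(a,s)$ outside $\{i-1,i\}$, and that its steps at $i-1$ and $i$ also take $Q_{i-2}$ to $Q_i$. Then those two steps give its output at $i-1$ and $i$, and its output elsewhere agrees with $F_m(a,s)$. To see this, note that changing $Q_{i-1}$ alone gives a run for the second input. On $\mathbb Z_N$ any run will do. On $\mathbb Z$ it is the run (2.3), since the changed entries do not appear in (2.3) up to time $i-2$, and the steps determine the rest.

2.2. *Queues in tandem.* Given lines $x_1,\dots,x_n\in\{0,1\}^\Lambda$, let $v_0$ consist entirely of holes and put

$$v_{m+1}=F_m(v_m,x_{m+1}),\qquad 0\le m<n.$$

The particles of $v_m$ sit at the ones of $x_m$, and those of $v_1$ all have class 1. So in the next two theorems every input is of the kind allowed above (almost surely on $\mathbb Z$, by the law of large numbers). They are Theorems 2.1 and 2.2 of [10].

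THEOREM 2.1. *Let $\Lambda=\mathbb Z$, and let $\lambda_1,\dots,\lambda_n>0$ have sum less than 1. Take the variables $x_m(j)$ independent, with $\mathbb P(x_m(j)=1)=\lambda_1+\dots+\lambda_m$. For each $m\le n$, the law of $v_m$ is stationary for the $m$-TASEP. It is the only stationary law that is translation invariant and ergodic and has density $\lambda_r$ of class $r$ for all $r\le m$.*

THEOREM 2.2. *Let $\Lambda=\mathbb Z_N$, and let $p_1,\dots,p_n\ge0$ be integers with sum at most $N$. Take the lines independent, with $x_m$ uniform among the sequences having $p_1+\dots+p_m$ ones. For each $m\le n$, the law of $v_m$ is the unique stationary law of the $m$-TASEP with $p_r$ particles of class $r$ for all $r\le m$.*

**3. The effect of a single bell.** Put $C_m(j)=x_1(j)+\dots+x_m(j)$.

THEOREM 3.1. *In the setting of either Theorem 2.1 or Theorem 2.2, for $0\le m\le n$, $i\in\Lambda$ and every bounded measurable $f$ on $\mathcal U_m$,*

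$$(3.1)\qquad \mathbb E\big[f(\sigma_i v_m)-f(v_m)\big]=\mathbb E\big[(C_m(i-1)-C_m(i))\,f(v_m)\big].$$

Fix $i$ and write $\sigma=\sigma_i$. Let $s^*$ denote $s$ with its entries at $i-1$ and $i$ exchanged. We need three facts about one queue $F=F_m$.

LEMMA 3.2. (i) *If $s(i)=0$, then $\sigma F(a,s)=F(a,s)$.*

(ii) *If $s(i-1)=0$, then $F(\sigma a,s)=F(a,s)$.*

(iii) *If $s(i)=1$, then $\sigma F(a,s)=F(\sigma a,s^*)$.*

PROOF. In (i) the output has a hole at $i$, so it is already sorted. In (ii) no service falls between the two arrivals, so their order is irrelevant and splicing applies.

For (iii), pool the content $Q_{i-2}$, the arrivals at $i-1$ and $i$, and two spare customers of class $m+1$. The spares are present throughout and stand for unused services. Let $b\le c$ be the classes of the two lowest members of the pool. Put $e=c$ if $s(i-1)=1$, and $e=\infty$ otherwise.

Under $(a,s)$, a service at $i-1$ misses at most one member of the pool, so it takes $b$ or $c$. The service at $i$ takes the lowest member remaining. The two outputs are thus $b$ and $e$ in some order.

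Under $(\sigma a,s^*)$, the lower arrival comes first and there is a service at $i-1$. Starting from $Q_{i-2}$, the two outputs are thus $b$ and then $e$. The same classes have left as before, so splicing gives (iii). $\square$

PROOF OF THEOREM 3.1. For $m=0$ both sides vanish. Assume (3.1) for some $m<n$, and let $f$ be bounded and measurable on $\mathcal U_{m+1}$. Write

$$a=v_m,\qquad s=x_{m+1},\qquad d=F(a,s)=v_{m+1},\qquad d'=F(\sigma a,s).$$

Parts (i) and (ii) of the lemma give

$$\begin{aligned} f(\sigma d)-f(d)&=s(i)\,f(\sigma d)-s(i)\,f(d),\\ f(d')-f(d)&=s(i-1)\,f(d')-s(i-1)\,f(d).\end{aligned}$$

The first terms on the right have equal means. Indeed, by (iii),

$$s(i)\,f(\sigma d)=s^*(i-1)\,f\big(F(\sigma a,s^*)\big),$$

and $(a,s^*)$ has the same law as $(a,s)$. Subtracting the two lines and taking expectations therefore gives

$$(3.2)\qquad \mathbb E\big[f(\sigma d)-f(d')\big]=\mathbb E\big[(s(i-1)-s(i))\,f(d)\big].$$

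Now condition on $s$, which is independent of $x_1,\dots,x_m$. Apply the induction hypothesis to the function $f(F(\cdot,s))$, set to zero where $F$ is undefined. This gives

$$(3.3)\qquad \mathbb E\big[f(d')-f(d)\big]=\mathbb E\big[(C_m(i-1)-C_m(i))\,f(d)\big].$$

The sum of (3.2) and (3.3) is (3.1) for $m+1$. $\square$

**4. Stationarity.**

PROOF OF STATIONARITY IN THEOREMS 2.1 AND 2.2. On $\mathbb Z_N$, sum (3.1) over the cycle. The right side cancels, leaving $\mathbb E\,Lf(v_m)=0$.

On $\mathbb Z$, let $f$ depend only on the sites strictly between $-K_0$ and $K_0$. For every $K\ge K_0$, summing (3.1) over $-K<i\le K$ gives

$$\mathbb E\,Lf(v_m)=\mathbb E\big[(C_m(-K)-C_m(K))\,f(v_m)\big].$$

The left side does not depend on $K$. The variables $C_m(-K)-C_m(K)$, $K\ge K_0$, are independent, bounded and centered. Average over $K_0\le K<K_0+M$ and let $M\to\infty$. By the law of large numbers the right side tends to zero, so $\mathbb E\,Lf(v_m)=0$. $\square$

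**5. Densities and uniqueness.** It remains to identify the stationary laws just found. The arguments are standard, and uniqueness is treated as background in [10]. We include them for completeness.

On $\mathbb Z_N$, the collapse defining $v_{m+1}$ preserves the number of customers in each class and leaves $p_{m+1}$ services unused. By induction the particle numbers are as stated. From any configuration with these numbers, finitely many rings at the sites $1,\dots,N-1$ lead to the one with $u(0)\le\dots\le u(N-1)$. The chain thus has a single closed class and a single stationary law. This completes the proof of Theorem 2.2.

On $\mathbb Z$, each $v_m$ is a translation-covariant function of the i.i.d. columns $(x_1(j),\dots,x_n(j))$, so it is translation invariant and ergodic. Sum (2.2) over $1\le j\le M$ for the queue with input $(v_m,x_{m+1})$. The contents form a translation-invariant sequence, so $(Q_0^k-Q_M^k)/M\to0$ in probability. Hence the classes $1,\dots,m$ have the same densities in $v_{m+1}$ as in $v_m$. The other particles of $x_{m+1}$ receive class $m+1$. By induction, class $r$ has density $\lambda_r$.

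For uniqueness we use Liggett's theorem on the one-type process ([12]; [13], Section VIII.3), as is done for two classes in [8]. It states that *if the law of a pair of 1-TASEP configurations on $\mathbb Z$ is translation invariant, and is stationary when both use the same bells, then almost surely one set of particles contains the other.*

Take two translation-invariant ergodic stationary laws of the $m$-TASEP with the same densities. Run independent samples of them with the same bells. The pair is a Feller process on a compact space, so a limit point of its time-averaged laws is a stationary, translation-invariant coupling $(u,u')$ of the two laws. For each $k\le m$, the sets $\{j:u(j)\le k\}$ and $\{j:u'(j)\le k\}$ evolve as 1-TASEPs with the same bells, so they are almost surely nested. They also have the same density almost surely. Their symmetric difference thus has density zero, and by translation invariance it is almost surely empty. Hence $u=u'$, which completes the proof of Theorem 2.1.

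## REFERENCES

[1] AGGARWAL, A., NICOLETTI, M. and PETROV, L. (2023). Colored interacting particle systems on the ring: Stationary measures from Yang–Baxter equations. arXiv:2309.11865.

[2] ANGEL, O. (2006). The stationary measure of a 2-type totally asymmetric exclusion process. *J. Combin. Theory Ser. A* **113** 625–635.

[3] ARITA, C., AYYER, A., MALLICK, K. and PROLHAC, S. (2011). Recursive structures in the multispecies TASEP. *J. Phys. A* **44** 335004.

[4] ARITA, C., AYYER, A., MALLICK, K. and PROLHAC, S. (2012). Generalized matrix Ansatz in the multispecies exclusion process: The partially asymmetric case. *J. Phys. A* **45** 195001.

[5] DERRIDA, B., EVANS, M. R., HAKIM, V. and PASQUIER, V. (1993). Exact solution of a 1D asymmetric exclusion model using a matrix formulation. *J. Phys. A* **26** 1493–1517.

[6] DERRIDA, B., JANOWSKY, S. A., LEBOWITZ, J. L. and SPEER, E. R. (1993). Exact solution of the totally asymmetric simple exclusion process: Shock profiles. *J. Statist. Phys.* **73** 813–842.

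[7] EVANS, M. R., FERRARI, P. A. and MALLICK, K. (2009). Matrix representation of the stationary measure for the multispecies TASEP. *J. Stat. Phys.* **135** 217–239.

[8] FERRARI, P. A., KIPNIS, C. and SAADA, E. (1991). Microscopic structure of travelling waves in the asymmetric simple exclusion process. *Ann. Probab.* **19** 226–244.

[9] FERRARI, P. A. and MARTIN, J. B. (2006). Multi-class processes, dual points and $M/M/1$ queues. *Markov Process. Related Fields* **12** 175–201.

[10] FERRARI, P. A. and MARTIN, J. B. (2007). Stationary distributions of multi-type totally asymmetric exclusion processes. *Ann. Probab.* **35** 807–832.

[11] KUNIBA, A., MARUYAMA, S. and OKADO, M. (2016). Multispecies TASEP and the tetrahedron equation. *J. Phys. A* **49** 114001.

[12] LIGGETT, T. M. (1976). Coupling the simple exclusion process. *Ann. Probab.* **4** 339–356.

[13] LIGGETT, T. M. (1985). *Interacting Particle Systems*. Springer, New York.

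[14] MARTIN, J. B. (2020). Stationary distributions of the multi-type ASEP. *Electron. J. Probab.* **25** paper no. 43.

[15] PROLHAC, S., EVANS, M. R. and MALLICK, K. (2009). The matrix product solution of the multispecies partially asymmetric exclusion process. *J. Phys. A* **42** 165004.
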